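# Uniqueness in continuous Hamiltonian dynamics from Brouwer's fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the one-to-one correspondence between continuous Hamiltonians and continuous Hamiltonian flows. Both directions follow from one inequality for a loop of functions on $\mathbb R^{2n}$, which we prove with Brouwer's fixed point theorem. No symplectic rigidity result is assumed. The proof works on every symplectic manifold and also covers $L^{(1,\infty)}$ Hamiltonians.

## 1. Introduction

Let $(M,\omega)$ be a connected symplectic manifold. If it has a boundary, we replace it by its interior. Hamiltonian vector fields are defined by $\iota_{X_F}\omega=dF$.

Let $\lambda=(\lambda^t)_{t\in[0,1]}$ be a path of homeomorphisms of $M$. Let $H_t(x)$ be measurable in $t$ and continuous in $x$. We call $(\lambda,H)$ a **limit pair** if there are smooth Hamiltonians $H_i$, with globally defined flows $\phi_i^t$, such that for every compact $C\subset M$,

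$$
(\phi_i^t)^{\pm1}\to(\lambda^t)^{\pm1}\ \text{ uniformly on }[0,1]\times C,
\qquad
\int_0^1\max_C|H_{i,t}-H_t|\,dt\to0. \tag{1}
$$

Oh's *continuous Hamiltonian paths* and *continuous Hamiltonians* [O1] are the $\lambda$ and $H$ obtained when the $H_i$ are normalized and converge uniformly. Normalized means of mean zero at each time if $M$ is closed, and compactly supported otherwise. Convergence in the $L^{(1,\infty)}$ norm $\int_0^1\operatorname{osc}H_t\,dt$ gives the *topological* paths and Hamiltonians of Oh and Müller [OM]. These are also limit pairs.

**Theorem 1.** *Let $(\lambda,H)$ and $(\mu,K)$ be limit pairs. Then $\lambda=\mu$ if and only if $H_t-K_t$ is constant on $M$ for almost every $t$.*

This gives the main theorem of [O1], its Theorem 1.8, together with its Theorems 1.9 and 1.10.

**Corollary 2.**

1. *Continuous Hamiltonians and continuous Hamiltonian paths are in one-to-one correspondence, extending the smooth correspondence. The same holds for topological Hamiltonians and paths.*
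2. *A continuous Hamiltonian path is a one-parameter subgroup if and only if its Hamiltonian is independent of time.*
3. *In that case $H\circ\lambda^s=H$ for all $s$.*

### Previous proofs

That the Hamiltonian determines the path is proved in [OM, O1] from the energy–capacity inequality of Lalonde and McDuff [LM], which rests on pseudoholomorphic curves. After a cutoff one can use instead the inequality in $\mathbb R^{2n}$, obtained by minimax methods by Hofer [H] and Viterbo [V1].

That the path determines the Hamiltonian is quoted in [O1] without proof. There are three approaches to it.

* Viterbo [V2] treated uniform limits using Lagrangian suspension and Gromov's theorem on exact Lagrangians. Oh [O2] obtained the local and open cases.
* Buhovsky and Seyfaddini [BS] proved the $L^{(1,\infty)}$ statement and its local form. Theirs is the simplest earlier proof I know. They study the space of generators of the identity path, reduce to autonomous generators by vector-valued Lebesgue differentiation, localize by a commutator, and mollify by sums of translates. They conclude with the energy–capacity inequality.
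* Humilière, Leclercq and Seyfaddini [HLS1, HLS2] gave proofs and generalizations using Hamiltonian and Lagrangian spectral invariants.

### What is new

The statements are known, and the contribution is the proof. Each argument above imports a substantial theorem of symplectic topology. Ours uses only basic analysis, Darboux charts, the transformation rules for smooth Hamiltonians, and Brouwer's theorem. It needs no energy–capacity inequality, holomorphic curves, minimax values or spectral invariants. It also avoids the reductions to autonomous and to smooth generators.

The key observation is that the time-dependent gradient flow of a loop of discrete action functions has a periodic solution. The total change of the action along that solution is zero, and this yields an inequality (Lemma 3). Testing it with a bump function shows that the Hamiltonian determines the path. Testing it with a cut-off linear function shows the converse.

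Several ingredients are borrowed. The discrete action is a crude form of Chaperon's broken geodesics [C]. Lemma 3 is the kind of estimate usually derived from minimax values of generating functions [V1]. Finding periodic solutions of a bounded perturbation of a nonresonant linear system by Brouwer's theorem is classical. Test functions with only constant chords appear in the Lisi–Rieser relative capacity used in [HLS2].

## 2. An inequality for loops of functions

Write $z=(q,p)\in\mathbb R^{2n}$ and $\omega=\sum dq_j\wedge dp_j$, so that $X_G=(\partial_pG,-\partial_qG)$. Fix a base point $o$ and the two orthogonal planes through it,

$$
L=\{p=p(o)\},\qquad L'=\{q=q(o)\}.
$$

A **chord** of $G\in C_c^\infty(\mathbb R^{2n})$ is a solution $z:[0,1]\to\mathbb R^{2n}$ of $\dot z=X_G(z)$ with $z(0)\in L$ and $z(1)\in L'$. The only possible constant chord is $o$.

In the next lemma, "piecewise" refers to a division of $[0,\ell]$ into finitely many closed intervals. Hypotheses and estimates are read on each closed piece separately.

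**Lemma 3.** *Let $G:[0,\ell]\times\mathbb R^{2n}\to\mathbb R$ be continuous, piecewise smooth and compactly supported, with $G_0=G_\ell$. Let $\beta$ be piecewise continuous. Suppose that*

$$
\int_0^1(\partial_\theta G_\theta)(z(\tau))\,d\tau\le\beta(\theta) \tag{2}
$$

*for every $\theta$ and every chord $z$ of $G_\theta$. Then $\int_0^\ell\beta\,d\theta\ge0$.*

*Proof.* Translate so that $o=0$, and fix $\varepsilon>0$. For $\xi=(z_1,\dots,z_N)\in(\mathbb R^{2n})^N$, with $z_k=(q_k,p_k)$, put

$$
S_\theta(\xi)=\frac1N\sum_{k=1}^N G_\theta(z_k)-\sum_{k=1}^N p_k\cdot(q_{k+1}-q_k),
$$

where by convention $q_{N+1}=p_0=0$. The critical points of $S_\theta$ are the solutions of

$$
q_{k+1}-q_k=\tfrac1N\,\partial_pG_\theta(z_k),\qquad
p_k-p_{k-1}=-\tfrac1N\,\partial_qG_\theta(z_k)\qquad(1\le k\le N). \tag{3}
$$

For $G=0$ the only solution is $\xi=0$. So the quadratic part of $S_\theta$ has an invertible symmetric Hessian $A$, and $\nabla S_\theta(\xi)-A\xi$ is bounded.

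*Step 1. For large $N$, we have $\partial_\theta S_\theta<\beta(\theta)+\varepsilon$ at every critical point of every $S_\theta$.*

Otherwise there are counterexamples with $N\to\infty$, whose parameters $\theta_N$ lie in one piece and converge to some $\theta$. Consider the polygonal paths with value $z_k$ at time $k/N$ and value $z_1$ at time $0$. By (3) and $q_{N+1}=p_0=0$, they are uniformly bounded and uniformly Lipschitz. A subsequence therefore converges uniformly to a path $z=(q,p)$. Summing (3) and passing to the limit gives

$$
q(\tau)=-\int_\tau^1\partial_pG_\theta(z(\sigma))\,d\sigma,\qquad
p(\tau)=-\int_0^\tau\partial_qG_\theta(z(\sigma))\,d\sigma .
$$

So $z$ is a chord of $G_\theta$. The numbers $\partial_\theta S=\frac1N\sum_k(\partial_\theta G)_{\theta_N}(z_k)$ converge to the left side of (2), which is then at least $\beta(\theta)+\varepsilon$. This is a contradiction. Fix a large $N$ from now on.

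*Step 2. For large $R>0$, we have $\partial_\theta S_\theta-R|\nabla S_\theta|^2\le\beta(\theta)+\varepsilon$ everywhere.*

Only the closed set of $(\theta,\xi)$ where $\partial_\theta S_\theta\ge\beta+\varepsilon$ matters. By Step 1, $\nabla S_\theta$ does not vanish on it. Also $|\nabla S_\theta(\xi)|\to\infty$ as $|\xi|\to\infty$, uniformly in $\theta$. Hence $|\nabla S_\theta|$ has a positive lower bound on this set. Since $\partial_\theta S_\theta-\beta$ is bounded, a large $R$ works.

*Step 3. The equation $\xi'(\theta)=-R\,\nabla S_\theta(\xi(\theta))$ has a solution with $\xi(\ell)=\xi(0)$.*

The right side is globally Lipschitz in $\xi$ and differs from $-RA\xi$ by a bounded term. By variation of constants,

$$
\xi(\ell)=e^{-R\ell A}\xi(0)+v(\xi(0)),
$$

with $v$ continuous and bounded. The eigenvalues of $A$ are real and nonzero, so $I-e^{-R\ell A}$ is invertible. The bounded continuous map $(I-e^{-R\ell A})^{-1}v$ sends a large closed ball into itself. By Brouwer's theorem it has a fixed point, which we take as $\xi(0)$.

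Since $S_\ell=S_0$, integrating along this solution gives

$$
0=\int_0^\ell\frac{d}{d\theta}S_\theta(\xi(\theta))\,d\theta
=\int_0^\ell\big(\partial_\theta S_\theta-R|\nabla S_\theta|^2\big)\,d\theta
\le\int_0^\ell\beta\,d\theta+\varepsilon\ell .
$$

As $\varepsilon$ was arbitrary, the lemma follows. ∎

We need only one kind of loop: transport a function by a Hamiltonian flow, then return along a straight line.

Let $F$ be a smooth Hamiltonian on $M$ with flow $\phi^t$. Identify a Darboux chart $V\subset M$ with an open subset of $\mathbb R^{2n}$, and choose $o\in V$. Let $f\in C_c^\infty(V)$ satisfy $\phi^t(\operatorname{supp}f)\subset V$ for $0\le t\le T$. Regard

$$
f_t=f\circ(\phi^t)^{-1}
$$

as a function on $\mathbb R^{2n}$, equal to zero outside $V$. Every chord of $f_t$ lies in $V$, since it either lies in $\operatorname{supp}f_t$ or is the constant $o$.

**Lemma 4.** *Let $h:[0,T]\to\mathbb R$ be continuous and let $c\in\mathbb R$. Suppose that*

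* *$F_t(z(1))-F_t(z(0))\le h(t)$ for every chord $z$ of $f_t$, for $0\le t\le T$;*
* *$f_T-f\ge c$ along every chord of $(1-s)f_T+sf$, for $0\le s\le1$.*

*Then $c\le\int_0^Th\,dt$.*

*Proof.* On $V$ we have $\partial_tf_t=-df_t(X_{F_t})=dF_t(X_{f_t})$. So for a chord $z$ of $f_t$,

$$
\int_0^1(\partial_tf_t)(z(\tau))\,d\tau=F_t(z(1))-F_t(z(0)).
$$

Apply Lemma 3 to the path $f_t$ followed by the segment $(1-s)f_T+sf$, whose $s$-derivative is $f-f_T$. Take $\beta=h$ on the first piece and $\beta=-c$ on the second. ∎

Call $f\in C_c^\infty(\mathbb R^{2n})$ **small** if its Hessian has operator norm at most $1/2$ everywhere.

**Lemma 5.** *A small function has at most one chord.*

*Proof.* By Gronwall's inequality, its time-one map $g$ satisfies $\|Dg-I\|\le e^{1/2}-1<1$. So $g-\mathrm{id}$ is a strict contraction. If $y,y'$ are starting points of chords, then $y-y'$ is orthogonal to $g(y)-g(y')$. Hence $|(g(y)-y)-(g(y')-y')|\ge|y-y'|$, which forces $y=y'$. ∎

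## 3. Proof of Theorem 1

We first treat the identity path, in local form.

**Proposition 6.** *Let $(\lambda,H)$ be a limit pair, and let $U\subset M$ be open and connected. Then $\lambda^t|_U=\mathrm{id}$ for all $t$ if and only if $H_t|_U$ is constant for almost every $t$.*

*Proof.* Let $H_i$ and $\phi_i^t$ be as in (1). Fix $x\in U$ and a Darboux chart $V\ni x$ that is a coordinate cube and has compact closure in $U$. We apply Lemma 4 with $F=H_i$, writing $f_{i,t}=f\circ(\phi_i^t)^{-1}$.

**(a) Suppose that $H_t|_U$ is constant for almost every $t$.** Assume that $\lambda$ moves $x$ at some time. By continuity there is $T$ such that $\lambda^T(x)\ne x$ and $\lambda^t(x)\in V$ for all $t\le T$.

Take $o=x$. Since $L\cap L'=\{x\}$, one of these two planes, call it $P$, misses $\lambda^T(x)$. Choose a closed ball $B$ about $x$ so small that, for all large $i$,

$$
\phi_i^t(B)\subset V\quad(0\le t\le T),\qquad \phi_i^T(B)\cap(B\cup P)=\emptyset .
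$$

Fix a small $f$ supported in $B$ with $df(x)=0$ and $f(x)<0$.

The supports of $f_{i,T}$ and $f$ are disjoint, so each is invariant under the flow of $(1-s)f_{i,T}+sf$. A chord of this function meets $P$, whereas $\operatorname{supp}f_{i,T}$ does not. The chord therefore avoids $\operatorname{supp}f_{i,T}$ and is a chord of $sf$. By Lemma 5 it is the constant $x$, where $f_{i,T}-f=-f(x)$.

Lemma 4, with $c=-f(x)$ and $h(t)=\max_{\overline V}H_{i,t}-\min_{\overline V}H_{i,t}$, now gives

$$
0<-f(x)\le\int_0^T\Big(\max_{\overline V}H_{i,t}-\min_{\overline V}H_{i,t}\Big)\,dt .
$$

The right side tends to zero by (1), a contradiction.

**(b) Suppose that $\lambda^t|_U=\mathrm{id}$ for all $t$.** Fix $T\in(0,1]$ and a function $\chi\in C_c^\infty(V)$ equal to $1$ on an open ball about $x$. For $a,b$ sufficiently close to $x$, the function

$$
f(z)=\chi(z)\,\omega(b-a,z)
$$

is small, and $X_f=b-a$ on that ball. Take $o=(q(b),p(a))\in V$. The straight segment from $a$ to $b$ is a chord of $f$, and by Lemma 5 it is the only one.

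Let $g$ be the time-one map of $f$. We have $(\phi_i^t)^{\pm1}\to\mathrm{id}$ uniformly on $[0,1]\times\overline V$. So for large $i$ the functions $f_{i,t}$ are supported in one compact subset of $V$. They converge to $f$, and their time-one maps $\phi_i^t\,g\,(\phi_i^t)^{-1}$ converge to $g$, uniformly in space and in $t$.

The starting points of their chords stay in a compact set. Any limit point $y$ of these, as $i\to\infty$, satisfies $y\in L$ and $g(y)\in L'$, so $y=a$ and $g(y)=b$. Consequently, given a small $\delta>0$, for all large $i$ and all $t$, every chord of $f_{i,t}$ starts in the closed ball $B_\delta(a)$ and ends in $B_\delta(b)$. Lemma 4 gives

$$
-\max|f_{i,T}-f|\le\int_0^T\Big(\max_{B_\delta(b)}H_{i,t}-\min_{B_\delta(a)}H_{i,t}\Big)\,dt .
$$

Let $i\to\infty$ using (1), and then let $\delta\to0$ using dominated convergence. We obtain

$$
\int_0^TH_t(a)\,dt\le\int_0^TH_t(b)\,dt .
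$$

Exchanging $a$ and $b$ gives equality. Thus, for every $T$, the function $\int_0^TH_t\,dt$ is locally constant on $U$, hence constant.

Differentiating in $T$ shows that, for any given $a,b\in U$, we have $H_t(a)=H_t(b)$ for almost every $t$. Let $a,b$ range over a countable dense subset of $U$. Since $H_t$ is continuous, it is constant on $U$ for almost every $t$. ∎

*Proof of Theorem 1.* Let $(\phi_i,H_i)$ and $(\psi_i,K_i)$ approximate the two pairs. The flow $(\psi_i^t)^{-1}\phi_i^t$ is generated by $(H_{i,t}-K_{i,t})\circ\psi_i^t$. It follows that

$$
\big((\mu^t)^{-1}\lambda^t,\ (H_t-K_t)\circ\mu^t\big)
$$

is a limit pair. Indeed, composition preserves locally uniform convergence. For compact $C$, the sets $\psi_i^t(C)$ lie in one compact set. So in the generators we may replace $H_i-K_i$ by $H-K$ using (1), and then $\psi_i^t$ by $\mu^t$ using dominated convergence. Now apply Proposition 6 to this pair with $U=M$. ∎

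## 4. Proof of Corollary 2

(1) Let $H$ and $K$ be limits of normalized Hamiltonians. For almost every $t$, the function $H_t-K_t$ has mean zero if $M$ is closed, and vanishes at infinity otherwise. So it is constant only if it is zero. Theorem 1 then says that $\lambda=\mu$ if and only if $H_t=K_t$ for almost every $t$. For continuous Hamiltonians this means $H=K$ everywhere.

Thus limit pairs define a bijection between the two sets. Constant approximating sequences show that it sends a smooth Hamiltonian to its usual flow.

(2) Everything above holds on any compact time interval. Fix $0\le s<1$. For $t\in[0,1-s]$, the flows $\phi_i^{s+t}(\phi_i^s)^{-1}$ are generated by $H_{i,s+t}$. So $\lambda^{s+t}(\lambda^s)^{-1}$ is a continuous Hamiltonian path with Hamiltonian $H_{s+t}$. By part (1), $\lambda^{s+t}=\lambda^t\lambda^s$ for all such $t$ if and only if $H_{s+t}=H_t$ for all such $t$. Letting $s$ vary proves the claim.

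(3) Fix $s$. The flows $(\phi_i^s)^{-1}\phi_i^t\phi_i^s$ are generated by $H_{i,t}\circ\phi_i^s$. So $\big((\lambda^s)^{-1}\lambda^t\lambda^s,\ H\circ\lambda^s\big)$ is a limit pair. Elements of a one-parameter subgroup commute, so its path is $\lambda$. By Theorem 1, $H\circ\lambda^s-H$ is constant. The constant is zero, because $H\circ\lambda^s$ and $H$ have the same finite supremum. ∎

## 5. A remark on uniform limits

When the Hamiltonians converge uniformly, the "only if" half of Theorem 1 also follows in a few lines from the "if" half in two more dimensions. This is not needed above. It gives a shortcut for a reader who prefers to obtain part (a) from the energy–capacity inequality, as in [BS, §4.2]. Suspension was used for this problem, in a different way, in [V2].

As before, it suffices to treat $\phi_i^t\to\mathrm{id}$ and $H_i\to H$ locally uniformly. On $W=M\times(0,1)\times\mathbb R$ with the form $\omega+dt\wedge de$, the maps

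$$
\Phi_i(x,t,e)=\big(\phi_i^t(x),\ t,\ e-H_{i,t}(\phi_i^t(x))\big)
$$

are symplectomorphisms. Let $f\in C_c^\infty(M)$ have flow $g^s$, and regard $f$ as a function on $W$. The flows $\Phi_i^{-1}(g^s\times\mathrm{id})\Phi_i$ are generated by $f\circ\Phi_i$, which tends to $f$. They converge locally uniformly, with their inverses, to

$$
(x,t,e)\mapsto\big(g^s(x),\ t,\ e+H_t(g^s(x))-H_t(x)\big).
$$

The Hamiltonian determines the path on $W$, so this limit is $g^s\times\mathrm{id}$. Hence $H_t\circ g^s=H_t$ for every $f$. Such flows carry any point to all nearby points, so $H_t$ is constant.
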